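\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[a4paper,centering]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbf{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\uap}{\mathsf{UAP}}
\newcommand{\ste}{\mathcal{S}^2}
\newcommand{\bes}{\mathcal{B}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\uloc}{\mathrm{uloc}}

\begin{document}
\title{A short solution of Leray's problem for almost periodic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorems of Berselli and Romito on
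  viscous flows with an assigned almost periodic flux through two
  semi-infinite pipes joined by a reservoir. One elementary lemma on
  the equation $v'+\nu Av=g$ yields the Poiseuille-type flows. The same
  lemma and one product estimate then solve Leray's problem. The
  Stepanov and the Besicovitch settings are both covered.

  The argument also gives almost periodicity with values in $H^2$,
  uniqueness among solutions of arbitrary size, and a viscosity
  threshold which grows linearly with the flux.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Leray's problem asks for a viscous incompressible flow which carries a
given flux through a domain with cylindrical exits and becomes fully
developed far down each exit. Throughout, $O\subset\R^3$ is a connected
open set with smooth boundary. It consists of a bounded reservoir and
two disjoint pipes which, in their own Cartesian coordinates $(x,z)$,
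are
\[
  O_i=D_i\times(0,\infty),\qquad i=1,2.
\]
The sections $D_i\subset\R^2$ are bounded, connected and smooth, and
$e_i$ is the unit vector in the direction of $z$.

For the stationary problem with small flux we refer to
Amick~\cite{Ami} and Galdi~\cite{Gal}. Time-periodic fluxes were treated
by Beir\~ao da Veiga~\cite{Bei} with Fourier series; see also Galdi and
Robertson~\cite{GR}. Pileckas~\cite{Pil} studied the initial value
problem in a pipe through a Volterra equation for the pressure gradient.

Berselli and Romito~\cite{BR} solved Leray's problem for almost periodic
fluxes and large viscosity. For Stepanov fluxes they use Galerkin
approximations coupled with Volterra equations, send the initial time to
$-\infty$, and prove almost periodicity by contradiction. The last two
steps are carried out once for the linear and once for the nonlinear
problem. For Besicovitch fluxes they give a separate proof, based on the
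high-frequency behaviour of a resolvent and on a fixed point for the
system of Fourier modes. Our purpose is to obtain their four theorems
from a single short argument which needs none of these steps.

\subsection{Setting of the problem}
We look for a solution of
\begin{equation}\label{eq:nse}
  \begin{cases}
    \partial_t u-\nu\Delta u+(u\cdot\nabla)u+\nabla p=0
      &\text{in }\R\times O,\\
    \Div u=0&\text{in }\R\times O,\\
    u=0&\text{on }\R\times\partial O,
  \end{cases}
\end{equation}
with a flux $f(t)$ that enters through $O_1$ and leaves through $O_2$.
In a pipe of section $D$, a fully developed flow with flux $f$ has axial
velocity $w(t,x)$ and pressure $-\pi(t)z$, where
\begin{equation}\label{eq:basic}
  \begin{cases}
    \partial_t w-\nu\Delta w=\pi(t)&\text{in }\R\times D,\\
    w=0&\text{on }\R\times\partial D,\\
    \int_D w(t,x)\,dx=f(t)&\text{for }t\in\R.
  \end{cases}
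\end{equation}
Both $w$ and $\pi$ are unknown. As in~\cite{BR}, we call the pair the
\emph{basic flow}. Since $e_i$ points away from the reservoir, we let
$(w_i,\pi_i)$ be the basic flow in $D_i$ with flux $(-1)^if$, and we
require that $u$ approach $w_ie_i$ in $O_i$ as $z\to\infty$.

The obstacle stressed in~\cite{Bei,BR} is that eliminating $\pi$
from~\eqref{eq:basic} leaves an operator which is not coercive. Its
kernel, however, is spanned by the steady Poiseuille profile, and the
component of $w$ along this profile is prescribed by the flux. On
functions of mean zero the operator is self-adjoint and strictly
positive. So is the Stokes operator in $O$, and one lemma serves for
both.

\begin{remark}
  The individual devices are known. Subtracting a flux carrier and
  testing with fields of zero flux is classical, see Heywood, Rannacher
  and Turek~\cite{HRT}. The closest work for this step concerns periodic
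  pipe flows of non-Newtonian fluids, see Galdi and Grisanti~\cite{GG}
  and the shifted formulation of Berselli and Kaltenbach~\cite{BK}. The
  operator on functions of mean zero is the twisted Dirichlet Laplacian
  of Barbosa and B\'erard~\cite{BB}. We glue the two basic flows as
  in~\cite{Ami,Bei,BR}. Contraction arguments for small data are
  standard; Beir\~ao da Veiga and Yang~\cite{BY} use one for periodic
  flows in periodic pipes. Uniqueness through decay of the energy of a
  difference goes back to Serrin~\cite{Ser} and also appears
  in~\cite{BR}. Our contribution is the reduction of the whole almost
  periodic problem to Lemmas~\ref{lem:linear} and~\ref{lem:product}.
  No result of~\cite{BR}, and no existence theorem for an evolution
  equation, is used.
\end{remark}

\noindent\textbf{Plan of the paper:} Section~\ref{sec:ste} states and
proves the results for Stepanov fluxes, first for the basic flow and
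then for Leray's problem. Section~\ref{sec:bes} deduces the results for
Besicovitch fluxes.

\section{Leray's problem for Stepanov a.p.\ fluxes}\label{sec:ste}

\subsection{Functional setting}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the scalar
product of $L^2$. Constants $C$ depend only on the domain. For a Banach
space $X$, the space $L^2_\uloc(X)$ consists of the measurable
$g:\R\to X$ with
\[
  [g]_X:=\sup_{t\in\R}\Bigl(\int_t^{t+1}\|g(s)\|_X^2\,ds\Bigr)^{1/2}
  <\infty .
\]
We omit the subscript when $X$ is $\R$ or carries the norm $\|\cdot\|$.
The size of the flux is measured by
\[
  N(f):=\|f\|_{H^1_\uloc(\R)}
  =\sup_{t\in\R}\Bigl(\int_t^{t+1}(|f|^2+|f'|^2)\,ds\Bigr)^{1/2}.
\]
A \emph{trigonometric polynomial} is a finite sum
$\sum_\xi g_\xi\e^{\im\xi t}$, with $\xi\in\R$ and
$g_{-\xi}=\overline{g_\xi}$ in the complexification of $X$.

\begin{definition}
  The Stepanov space $\ste(X)$ is the closure of the trigonometric
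  polynomials in $L^2_\uloc(X)$. The Bohr space
  $\uap(X)\subset\ste(X)$ is their closure in $C_b(\R;X)$.
\end{definition}

These definitions are classically equivalent to those by relative
compactness of translates~\cite{AP,Bes}. By continuity, \emph{a bounded
linear or bilinear map which sends trigonometric polynomials to
trigonometric polynomials preserves almost periodicity}. For instance,
the identity $f(t)=\int_0^1\bigl(f(t+s)+(s-1)f'(t+s)\bigr)\,ds$ shows
that
\begin{equation}\label{eq:f}
  f,f'\in\ste(\R)\quad\Longrightarrow\quad
  f\in\uap(\R)\ \text{ and }\ \sup|f|\le2N(f).
\end{equation}

The first result contains \cite[Theorem~2.2]{BR}.

\begin{theorem}\label{thm:basic}
  Let $D\subset\R^2$ be a bounded smooth domain, let $\nu>0$, and let
  $f,f'\in\ste(\R)$. Then~\eqref{eq:basic} has a solution with
  \[
    w\in\ste(H^2(D))\cap\uap(H^1_0(D)),\qquad
    \partial_tw\in\ste(L^2(D)),\qquad \pi\in\ste(\R),
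  \]
  and
  \begin{equation}\label{eq:basic-est}
    \nu\sup_t\|\nabla w(t)\|^2+\nu^2[\Delta w]^2+[\partial_tw]^2+[\pi]^2
    \le C\Bigl(\nu^2+1+\frac1\nu\Bigr)N(f)^2 .
  \end{equation}
  It is the only solution with $w\in L^2_\uloc(H^2\cap H^1_0)$ and
  $\partial_tw\in L^2_\uloc(L^2)$.
\end{theorem}

For Leray's problem we build the behaviour at infinity into the space.

\begin{definition}
  For $0\le s\le2$, let $Y^s$ be the Hilbert space of vector fields $u$
  on $O$ for which there are $a_i\in H^s(D_i)$ with
  \[
    \|u\|_s^2:=\|u\|_{H^s(\Omega)}^2+\sum_{i=1}^2
    \bigl(\|a_i\|_{H^s(D_i)}^2+\|u-a_ie_i\|_{H^s(O_i)}^2\bigr)<\infty .
  \]
  Here $\Omega$ is the bounded Lipschitz domain obtained from $O$ by
  removing the parts $z\ge1$ of the pipes. The functions $a_1,a_2$ are
  determined by $u$ and are called its \emph{profiles}.
\end{definition}

The fields with zero profiles form the space $H^s(O)$. The main result
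contains \cite[Theorem~2.4]{BR}.

\begin{theorem}\label{thm:leray}
  There is a constant $C_O$, depending only on $O$, with the following
  property. If $f,f'\in\ste(\R)$ and
  \[
    \nu\ge\nu_0:=\max\{1,\,C_ON(f)\},
  \]
  then~\eqref{eq:nse} has a solution
  \[
    u\in\ste(Y^2)\cap\uap(Y^1),\qquad
    \partial_tu,\ \nabla p\in\ste(Y^0),
  \]
  whose profiles are the basic flows $w_1,w_2$, and
  \begin{equation}\label{eq:tail}
    \lim_{r\to\infty}\ \sup_{t\in\R}
    \|u(t)-w_i(t)e_i\|_{H^1(D_i\times(r,\infty))}=0,\qquad i=1,2.
  \end{equation}
  Every distributional solution of~\eqref{eq:nse} which has these
  profiles and lies in $L^2_\uloc(Y^s)$ for some $s\in(3/2,2]$
  coincides with $u$.
\end{theorem}

\begin{remark}\label{rem:reading}
  The conclusion in~\cite{BR} is written as $u\in\ste(H^s(O))$ for all
  $s<2$. A field with nonzero flux is not square integrable on $O$, so
  this refers, as in the proof given there, to $u$ minus the glued basic
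  flows. In our notation it reads $u\in\ste(Y^s)$ for all $s<2$. By the
  trace theorem, \eqref{eq:tail} gives $u(t,\cdot,z)\to w_i(t)e_i$ in
  $H^{1/2}(D_i)$ as $z\to\infty$, uniformly in $t$. In particular $u$
  carries the prescribed flux.
\end{remark}

\subsection{Construction of the basic flow}
All the solutions in this section come from the next lemma.

\begin{lemma}\label{lem:linear}
  Let $A$ be a self-adjoint operator on a real Hilbert space
  $(H,\|\cdot\|)$, with $A\ge\lambda>0$. Give $D(A)$ the norm $\|Av\|$
  and $V=D(A^{1/2})$ the norm $\|A^{1/2}v\|$. For every $g\in\ste(H)$
  the equation
  \[
    v'+\nu Av=g\qquad\text{on }\R
  \]
  has exactly one solution $v=Lg$ in $L^2_\uloc(D(A))$. It satisfies
  $v\in\ste(D(A))\cap\uap(V)$, $v'\in\ste(H)$, and
  \begin{equation}\label{eq:linear}
    \nu\sup_t\|v(t)\|_V^2+\nu^2[Av]^2+[v']^2
    \le5\Bigl(1+\frac1{\nu\lambda}\Bigr)[g]^2 .
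  \end{equation}
\end{lemma}

\begin{proof}
  If $g=\sum g_\xi\e^{\im\xi t}$ is a trigonometric polynomial, then
  $v=\sum(\im\xi+\nu A)^{-1}g_\xi\,\e^{\im\xi t}$ is a solution. Put
  $y=\nu(Av,v)=\nu\|v\|_V^2$. Squaring the equation gives
  \begin{equation}\label{eq:square}
    y'+\nu^2\|Av\|^2+\|v'\|^2=\|g\|^2 .
  \end{equation}
  Since $\|Av\|^2\ge\lambda(Av,v)$, we have $y'+\nu\lambda y\le\|g\|^2$.
  As $y$ is bounded, it follows that
  \[
    y(t)\le\int_{-\infty}^t\e^{-\nu\lambda(t-s)}\|g(s)\|^2\,ds
    \le[g]^2\sum_{k\ge0}\e^{-\nu\lambda k}
    \le\Bigl(1+\frac1{\nu\lambda}\Bigr)[g]^2 .
  \]
  Integrating~\eqref{eq:square} over $(t,t+1)$ bounds each of
  $\nu^2[Av]^2$ and $[v']^2$ by $\sup y+[g]^2$, which
  proves~\eqref{eq:linear}. By density, the linear map $g\mapsto v$
  extends to $\ste(H)$. The equation and~\eqref{eq:linear} pass to the
  limit, and $v,v'$ lie in the stated spaces because they are limits of
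  trigonometric polynomials in the corresponding norms.

  If $v\in L^2_\uloc(D(A))$ solves the equation with $g=0$, then
  $\frac{d}{dt}\|v\|^2\le-2\nu\lambda\|v\|^2$. Hence
  $\|v(t+1)\|\le\e^{-\nu\lambda}\|v(t)\|$ for all $t$, so
  $[v]\le\e^{-\nu\lambda}[v]$ and $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basic}]
  Let $\Phi\in H^2\cap H^1_0(D)$ solve $-\Delta\Phi=1$. Since
  $\int_D\Phi=\|\nabla\Phi\|^2>0$, we may set $\varphi=\Phi/\int_D\Phi$.
  Let $H$ be the space of functions in $L^2(D)$ with mean zero, and let
  $P$ be the orthogonal projection onto $H$, which subtracts the mean.
  Then $\int_D\varphi=1$ and $P\Delta\varphi=0$. Define
  \[
    Av=-P\Delta v,\qquad D(A)=H\cap H^2(D)\cap H^1_0(D).
  \]
  We have $(Av,\tilde v)=(\nabla v,\nabla\tilde v)$ on $D(A)$, so $A$ is
  symmetric, and $A\ge\lambda>0$ by Poincar\'e's inequality. It is also
  onto: given $g\in H$, solve $-\Delta h=g$ in $H^2\cap H^1_0$; then
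  $v=h-(\int_Dh)\varphi$ lies in $D(A)$ and $Av=g$. Therefore $A$ is
  self-adjoint, $\|v\|_{H^2}\le C\|Av\|$, and $V\subset H^1_0(D)$ with
  $\|v\|_V=\|\nabla v\|$.

  The boundary and flux conditions in~\eqref{eq:basic} say that
  $v=w-f\varphi$ takes values in $D(A)$. The differential equation says
  that $\partial_tw-\nu\Delta w$ is constant in $x$, that is,
  annihilated by $P$. Thus~\eqref{eq:basic} is equivalent to
  \begin{equation}\label{eq:reduced}
    w=f\varphi+v,\qquad v'+\nu Av=-f'P\varphi,\qquad
    \pi=\frac1{|D|}\int_D(\partial_tw-\nu\Delta w)\,dx .
  \end{equation}
  Existence, uniqueness and almost periodicity now follow from
  Lemma~\ref{lem:linear} and~\eqref{eq:f}. In the first three terms
  of~\eqref{eq:basic-est}, the contribution of $v$ is at most
  $C(1+\nu^{-1})N(f)^2$ and that of $f\varphi$ is at most
  $C(\nu^2+1)N(f)^2$. Finally,
  $|\pi|\le C(\|\partial_tw\|+\nu\|\Delta w\|)$.
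\end{proof}

\subsection{The full nonlinear problem}
In this subsection $H$ and $V$ are the closures, in $L^2(O)$ and
$H^1_0(O)$, of the smooth solenoidal fields with compact support in $O$,
and $P$ is the orthogonal projection of $L^2(O)$ onto $H$. We use three
textbook facts, none of which involves time.
\begin{enumerate}
\item[(a)] There is $\lambda>0$ such that
  $\|\nabla v\|^2\ge\lambda\|v\|^2$ on $H^1_0(O)$. Moreover
  $V=\{v\in H^1_0(O):\Div v=0\}$, and every element of $H^\perp$ is a
  gradient. See \cite[Chapters~III and~VI]{Gal}.
\item[(b)] The Stokes operator $A=-P\Delta$, with domain $V\cap H^2(O)$,
  is self-adjoint in $H$. One has $D(A^{1/2})=V$,
  $\|A^{1/2}v\|=\|\nabla v\|$ and $\|v\|_{H^2(O)}\le C\|Av\|$. This is
  the theory for uniform $C^2$ domains \cite[Sections~III.2.1
  and~III.2.2]{Soh}, combined with the Poincar\'e inequality in~(a).
\item[(c)] There is a linear operator $B$, bounded from $L^2(\Omega)$ to
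  $H^1_0(\Omega)^3$ and from $H^1_0(\Omega)$ to $H^2_0(\Omega)^3$, such
  that $\Div Bh=h$ whenever $\int_\Omega h=0$. This is
  Bogovski\u{\i}'s operator on a bounded Lipschitz domain, see
  \cite[Section~III.3]{Gal} and~\cite{GHH}. We extend $Bh$ by zero.
\end{enumerate}

The convective term needs only one estimate.

\begin{lemma}\label{lem:product}
  If $u\in Y^1$ and $v\in Y^2$, then
  $\|(u\cdot\nabla)v\|_{L^2(O)}\le C\|u\|_1\|v\|_2$.
\end{lemma}

\begin{proof}
  Let $S$ be $\Omega$ or a slab $D_i\times(n,n+1)$, $n\ge0$. H\"older's
  inequality and the embedding $H^1(S)\subset L^4(S)$ give
  $\|(u\cdot\nabla)v\|_{L^2(S)}\le C\|u\|_{H^1(S)}\|v\|_{H^2(S)}$, with
  $C$ independent of $n$. This takes care of $\Omega$. In $O_i$ write
  $u=ae_i+u_*$ and $v=be_i+v_*$, where $a,b$ are the profiles. Since
  $\partial_zb=0$,
  \[
    (u\cdot\nabla)v=(u_*\cdot\nabla)v+(ae_i\cdot\nabla)v_* .
  \]
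  On each slab, therefore,
  \[
    \|(u\cdot\nabla)v\|_{L^2(S)}
    \le C\|u_*\|_{H^1(S)}\|v\|_2+C\|u\|_1\|v_*\|_{H^2(S)} .
  \]
  Square and sum over the slabs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:leray}]
  \emph{Step 1: scaling.} The substitution
  \[
    (u,w_i,f)(t)=\nu\,(\bar u,\bar w_i,\bar f)(\nu t),\qquad
    (p,\pi_i)(t)=\nu^2(\bar p,\bar\pi_i)(\nu t)
  \]
  turns~\eqref{eq:nse} and~\eqref{eq:basic} into the same problems with
  viscosity $1$, and it preserves all the function classes in the
  statement. For $\nu\ge1$, \eqref{eq:f} gives
  $N(\bar f)^2\le(4\nu^{-2}+\nu^{-3})N(f)^2$, so
  $N(\bar f)\le3N(f)/\nu$. It is thus enough to find
  $\varepsilon=\varepsilon(O)>0$ such that the conclusions hold when
  \[
    \nu=1\qquad\text{and}\qquad N:=N(f)\le\varepsilon ,
  \]
  and then to take $C_O=3/\varepsilon$. We work in the Banach space
  \[
    X=\uap(Y^1)\cap\ste(Y^2),\qquad
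    \|u\|_X=\sup_t\|u(t)\|_1+[u]_{Y^2}.
  \]

  \emph{Step 2: gluing.} Fix a smooth function $\zeta(z)$ which is $0$
  for $z\le1/3$ and $1$ for $z\ge2/3$. Set
  \[
    W_0=\sum_{i=1}^2\zeta(z)w_ie_i,\qquad W=W_0-B\Div W_0,\qquad
    \Pi=-\sum_{i=1}^2\zeta(z)\,z\,\pi_i,
  \]
  where the $i$-th summands are extended by zero outside $O_i$. The
  function $\Div W_0=\sum_i\zeta'(z)w_i$ lies in $H^1_0(\Omega)$ and has
  integral $-f+f=0$. Hence $W$ is solenoidal, vanishes on $\partial O$,
  and equals $w_ie_i$ for $z\ge1$. By~\eqref{eq:basic}, the remainder
  \[
    R=\partial_tW-\Delta W+\nabla\Pi
  \]
  vanishes outside $\Omega$. The linear map $(w_1,w_2)\mapsto W$ does
  not involve time, and by~(c) it is bounded from $L^2$ to $Y^0$, from
  $H^1_0$ to $Y^1$, and from $H^2\cap H^1_0$ to $Y^2$. So
  Theorem~\ref{thm:basic} gives
  \[
    W\in X,\qquad\partial_tW\in\ste(Y^0),\qquad R\in\ste(L^2(O)),\qquad
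    \|W\|_X+[R]\le CN .
  \]

  \emph{Step 3: existence.} Let $L$ be given by Lemma~\ref{lem:linear}
  for the Stokes operator. By~(b), $LP$ is bounded from $\ste(L^2(O))$
  to $X$. By Lemma~\ref{lem:product},
  \[
    [(u\cdot\nabla)v]\le C\sup_t\|u(t)\|_1\,[v]_{Y^2}.
  \]
  The bilinear map $(u,v)\mapsto(u\cdot\nabla)v$ preserves trigonometric
  polynomials, so it is bounded from $X\times X$ to $\ste(L^2(O))$.
  Consequently
  \[
    Tu:=W-LP\bigl(R+(u\cdot\nabla)u\bigr)
  \]
  maps $X$ into $X$, and for some $K=K(O)$
  \[
    \|Tu\|_X\le K(N+\|u\|_X^2),\qquad
    \|Tu-Tv\|_X\le K(\|u\|_X+\|v\|_X)\|u-v\|_X .
  \]
  If $8K^2\varepsilon\le1$, then $T$ maps the ball $\|u\|_X\le2KN$ into
  itself with Lipschitz constant at most $1/2$. Let $u$ be its fixed
  point and let $U=u-W$. By Lemma~\ref{lem:linear},
  $U\in\ste(D(A))\cap\uap(V)$ and $\partial_tU\in\ste(H)$. Thus $u$ is
  solenoidal, vanishes on $\partial O$ and has profiles $w_1,w_2$. The
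  equation $u=Tu$ implies that $P$ annihilates
  \[
    \partial_tU-\Delta U+R+(u\cdot\nabla)u
    =\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla\Pi .
  \]
  By~(a) this field equals $-\nabla q$, where we normalise
  $\int_\Omega q=0$. Then $u$ and $p=\Pi+q$ solve~\eqref{eq:nse} and
  have the stated regularity. The $H^1$ norm on $D_i\times(r,\infty)$ of
  a $V$-valued trigonometric polynomial tends to zero as $r\to\infty$,
  uniformly in $t$. Since $U$ is a uniform limit of such polynomials,
  \eqref{eq:tail} follows.

  \emph{Step 4: uniqueness.} Let $\tilde u\in L^2_\uloc(Y^s)$, $s>3/2$,
  be a solution with the same profiles. Then
  $\tilde u\in L^2_\uloc(L^\infty(O))$ by Sobolev's embedding, and
  $Z=\tilde u-u$ lies in $L^2_\uloc(V)$ by~(a). In the sense of
  $V'$-valued distributions,
  \[
    Z'+AZ=-PG,\qquad
    G=(\tilde u\cdot\nabla)Z+(Z\cdot\nabla)u\in L^1_\loc(\R;L^2(O)).
  \]
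  We first check the energy identity
  \begin{equation}\label{eq:energy}
    \frac{d}{dt}\|Z\|^2+2\|\nabla Z\|^2=-2(G,Z).
  \end{equation}
  It holds for the mollifications in time $Z_\delta,G_\delta$, and it
  gives
  $\|Z_\delta(t)\|\le\|Z_\delta(\tau)\|+\int_\tau^t\|G_\delta\|$ for
  $\tau<t$. Averaging over $\tau\in(t-1,t)$ shows that $\|Z_\delta\|$ is
  locally bounded, uniformly in $\delta$. Since $Z_\delta\to Z$ in
  $L^2_\loc(\R;V)$ and almost everywhere, and $G_\delta\to G$ in
  $L^1_\loc(\R;L^2)$, we obtain~\eqref{eq:energy} in the sense of
  distributions. In particular, $\|Z\|^2$ has a locally absolutely
  continuous representative.

  For almost every $t$ the field $\tilde u$ is bounded and solenoidal,
  so $((\tilde u\cdot\nabla)Z,Z)=0$. By Lemma~\ref{lem:product},
  \[
    2|(G,Z)|\le C\|\nabla Z\|\,\|u\|_2\,\|Z\|
    \le\|\nabla Z\|^2+C_1\|u\|_2^2\,\|Z\|^2,
  \]
  with $C_1=C_1(O)$. Hence
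  $\frac{d}{dt}\|Z\|^2\le(C_1\|u\|_2^2-\lambda)\|Z\|^2$. Recall that
  $[u]_{Y^2}\le2K\varepsilon$, and choose $\varepsilon$ so that also
  $C_1(2K\varepsilon)^2\le\lambda/2$. Gronwall's lemma gives
  $\|Z(t+1)\|^2\le\e^{-\lambda/2}\|Z(t)\|^2$ for all $t$. Therefore
  $[Z]^2\le\e^{-\lambda/2}[Z]^2$, and $Z=0$.
\end{proof}

\begin{remark}
  The proof in~\cite{BR} imposes
  $C(\nu+1+\nu^{-5})N(f)^2\le\nu^2/4$, so its threshold is quadratic in
  $N(f)$ for large fluxes. The linear threshold here comes from Step~1.
  Note also that, by uniqueness, a periodic flux produces a solution
  with the same period.
\end{remark}

\section{Leray's problem for Besicovitch a.p.\ fluxes}\label{sec:bes}

\subsection{Generalities}
For a Hilbert space $X$, the Besicovitch space $\bes^2(X)$ is the
closure of the trigonometric polynomials for the seminorm
\[
  \|g\|_{\bes^2(X)}=\limsup_{r\to\infty}
  \Bigl(\frac1{2r}\int_{-r}^r\|g(t)\|_X^2\,dt\Bigr)^{1/2},
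\]
functions at distance zero being identified. Since
$\|g\|_{\bes^2(X)}\le[g]_X$, every Stepanov function defines an element
of $\bes^2(X)$. The Fourier coefficients of $g$ are
\[
  g_\xi=\lim_{r\to\infty}\frac1{2r}\int_{-r}^rg(t)\e^{-\im\xi t}\,dt,
  \qquad\xi\in\R.
\]
By the Parseval and Riesz--Fischer theorems~\cite{Bes,Pan},
$\|g\|_{\bes^2(X)}^2=\sum_\xi\|g_\xi\|_X^2$, and every square summable
family with $g_{-\xi}=\overline{g_\xi}$ is the family of coefficients of
some $g\in\bes^2(X)$. The space $\bes^{s,2}(X)$ is defined by
$\sum_\xi(1+\xi^2)^s\|g_\xi\|_X^2<\infty$.

As in~\cite{BR}, equations in $\bes^2$ mean equality of all Fourier
coefficients, and $g'$ is the element with coefficients $\im\xi g_\xi$.
If $g\in\uap(X)$ has a weak derivative in $\ste(X)$, an integration by
parts shows that the two notions of derivative agree.

\subsection{The basic flow in the Besicovitch setting}
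The following is \cite[Theorem~3.4]{BR}.

\begin{theorem}\label{thm:bes-basic}
  Let $\nu>0$ and $f\in\bes^{1,2}(\R)$. Then~\eqref{eq:basic} has, in
  the sense of Besicovitch, exactly one solution with
  $w\in\bes^2(H^2\cap H^1_0(D))$, $\partial_tw\in\bes^2(L^2(D))$ and
  $\pi\in\bes^2(\R)$. Moreover
  \[
    \nu\|\Delta w\|_{\bes^2(L^2)}+\|\partial_tw\|_{\bes^2(L^2)}
    +\|\pi\|_{\bes^2}
    \le C\bigl(\nu\|f\|_{\bes^2}+\|f'\|_{\bes^2}\bigr).
  \]
\end{theorem}

\begin{proof}
  Let $A$, $P$ and $\varphi$ be as in the proof of
  Theorem~\ref{thm:basic}. The reduction~\eqref{eq:reduced}, applied to
  each coefficient, shows that the problem is equivalent to
  \[
    w_\xi=f_\xi\varphi+v_\xi,\qquad
    (\im\xi+\nu A)v_\xi=-\im\xi f_\xi P\varphi,\qquad
    \pi_\xi=\frac1{|D|}\int_D(\im\xi w_\xi-\nu\Delta w_\xi)\,dx .
  \]
  The middle equation has exactly one solution. Since $A$ is
  self-adjoint, squaring it gives
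  \[
    \xi^2\|v_\xi\|^2+\nu^2\|Av_\xi\|^2=\xi^2|f_\xi|^2\|P\varphi\|^2 .
  \]
  Hence $\nu\|w_\xi\|_{H^2}+|\xi|\,\|w_\xi\|+|\pi_\xi|
  \le C(\nu+|\xi|)|f_\xi|$. Square and sum over $\xi$.
\end{proof}

\subsection{The nonlinear case}
The last result contains \cite[Theorem~3.13]{BR}. Under the same
hypothesis on $f$, and read as in Remark~\ref{rem:reading}, that theorem
provides a solution in $\bes^2(Y^1)\cap\bes^{1/2,2}(Y^0)$ for large
$\nu$.

\begin{theorem}
  Let $f\in\bes^2(\R)$ satisfy
  $\phi_*:=\sum_\xi(1+|\xi|)|f_\xi|<\infty$, and let
  $\nu\ge\max\{1,C_O\phi_*\}$. Then~\eqref{eq:nse} has, in the sense of
  Besicovitch, a solution $u\in\bes^2(Y^2)\cap\bes^{1,2}(Y^0)$ whose
  profiles are the basic flows $w_1,w_2$ given by
  Theorem~\ref{thm:bes-basic}, and
  \[
    \lim_{z\to\infty}
    \|u(\cdot,\cdot,z)-w_ie_i\|_{\bes^2(H^{1/2}(D_i))}=0,\qquad i=1,2.
  \]
\end{theorem}

\begin{proof}
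  The Fourier series of $f$ and its termwise derivative converge
  uniformly. So $f$ has a representative with $f,f'\in\uap(\R)$ and
  $N(f)\le\phi_*$. Let $(u,p)$ be the solution given by
  Theorem~\ref{thm:leray} for this representative. Every term of the
  momentum equation lies in $\ste(Y^0)$, and the equations hold for
  almost every $t$, so they hold for the Fourier coefficients. For the
  same reason the profiles of $u$ solve~\eqref{eq:basic} in the sense of
  Besicovitch, and by uniqueness they are the flows of
  Theorem~\ref{thm:bes-basic}. The regularity of $u$ follows from
  $\ste\subset\bes^2$, and the limit follows from~\eqref{eq:tail} and
  the trace theorem.
\end{proof}

\end{document}
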